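\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,bm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bQ{\mathbb Q}
\def\bZ{\mathbb Z}\def\bN{\mathbb N}
\def\cO{\mathcal O}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cH{\mathcal H}\def\cQ{\mathcal Q}\def\sD{\mathscr D}
\def\sF{\mathsf F}\def\Db{\mathcal Db}\def\cHom{\mathcal Hom}
\def\Exp{\mathrm{Exp}}\def\ord{\mathrm{ord}}\def\gr{\mathrm{gr}}
\def\ev{\mathrm{ev}}\def\Re{\mathrm{Re}}

\title{Polar divisors of complex and real archimedean zeta functions}
\author{Claude}
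\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur, Shi and Zuo computed the exponential of the polar locus of the multivariable archimedean zeta function. We remove the exponential and compute the polar orders on the orthant $\Re(s_i)<1-n$, where $n$ is the dimension. There the polar divisor is the pullback of the annihilator of Sabbah's specialization complex. The constant $1-n$ is optimal: on a larger orthant the polar locus is not a topological invariant. We also give ranges that do not depend on the number of functions. All the results are proved as well for real analytic functions with arbitrary singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold of dimension $n$. Let $F=(f_1,\dots,f_r)$ be holomorphic functions whose product $f$ vanishes on no open subset of $X$. The distribution
$$Z_F(s)=|f_1|^{2s_1}\cdots|f_r|^{2s_r},\qquad \Re(s_i)>0,$$
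continues meromorphically to $\bC^r$. This is the {\it multivariable archimedean zeta function}. Its {\it order} along a hypersurface is the largest polar order obtained by evaluating it on test forms. Every polar hypersurface is a hyperplane
\begin{equation}\label{eqH}
H=\{c\cdot s+\gamma=0\},\qquad c\in\bN^r,\quad \gcd(c_1,\dots,c_r)=1,\quad \gamma\in\bQ,
\end{equation}
with $\gamma>0$. We write $|c|=\sum c_i$ and $\|c\|=\max c_i$. The image of $H$ under $\Exp(s)=(e^{2\pi is_1},\dots,e^{2\pi is_r})$ is a prime divisor $C\subset(\bC^*)^r$. The components of $\Exp^{-1}(C)$, which we call the {\it lifts} of $C$, are obtained by adding integers to $\gamma$.

The topological counterpart of $Z_F$ is Sabbah's specialization complex $\psi_F\bC_X$, a constructible complex of modules over $A=\bC[t_1^{\pm},\dots,t_r^{\pm}]$. The union of the supports of its stalks is the {\it monodromy support} $S(F)\subset(\bC^*)^r$. The following is known.

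\begin{theorem}\label{thmKnown}
Assume that $f^{-1}(0)$ is non-empty and has a finite Whitney stratification.
\begin{enumerate}
\item (Barlet \cite{Ba84} for $r=1$, Budur-Shi-Zuo \cite{BSZ}) The image under $\Exp$ of the polar locus of $Z_F$ is $S(F)$.
\item (\cite{Ba84,BSZ}) If the annihilator of $\cH^i(\psi_F\bC_X)_x$ vanishes to order $k$ along $C$, then $Z_F$ has order $\ge k$ along some lift of $C$.
\item (L\H orincz-Yang \cite[Theorem 1.11]{LY}) Let $r=1$, and let $\alpha$ be the smallest root of the Bernstein-Sato polynomial in a class modulo $\bZ$. The order of $Z_f$ at each point of $\alpha-\bN$ is the nilpotency index of the logarithm of monodromy on the corresponding nearby cycles.
\end{enumerate}
\end{theorem}

Part (3) builds on work of Davis-L\H orincz-Yang \cite{DLY}. By Saito's bound on the roots \cite{Sai94}, it determines the poles of $Z_f$ to the left of $1-n$. The case $r=2$ was studied under additional hypotheses in \cite{BMai}. Part (1) does not decide whether a given lift is polar. The bound in (2) can be far from the true order: it equals $1$ for $f=x_1\cdots x_n$, whose poles have order $n$.

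\begin{subs}{\bf Main results.}
We use the annihilator of the whole complex in place of the annihilators of its stalks. For $x\in X$, let $I_x\subset A$ consist of those $p$ that act as zero on $\psi_F\bC_X$, in the derived category of some neighbourhood of $x$. For a prime divisor $C\subset(\bC^*)^r$ put
\begin{equation}\label{eqm}
m_C=\sup_x\,\ord_C(I_x).
\end{equation}
This is a topological invariant. We will see that $m_C\le n$ and that $S(F)=\bigcup_{m_C>0}C$.
\end{subs}

\begin{theorem}\label{thmMain}
Let $H$ be as in \eqref{eqH}, $C=\Exp(H)$ and $m=m_C$. The order of $Z_F$ along $H$ is at most $m$. It equals $m$ if
$$\gamma>(n-m)\,|c|.$$
In particular, on the orthant $\{\Re(s_i)<1-n\text{ for all }i\}$ the polar divisor of $Z_F$ is $\Exp^*\big(\sum_Cm_C\,C\big)$.
\end{theorem}

Thus the polar locus coincides with $\Exp^{-1}(S(F))$ on this orthant. The theorem contains Theorem \ref{thmKnown} (1) and (2), and needs no finiteness assumption. It also lists all polar hyperplanes of the maximal order $n$: they are the lifts with $\gamma>0$ of the divisors with $m_C=n$.

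The same result holds over the other archimedean field. Let $M$ be a real analytic manifold of dimension $n$, and let $F$ be a tuple of real analytic functions, with $f$ vanishing on no open subset. Let $\theta:M\setminus f^{-1}(0)\to\bC$ be locally constant, and zero unless all $f_i$ are positive. Put
$$Z_{F,\theta}(s)=\theta\, f_1^{s_1}\cdots f_r^{s_r}.$$
Absolute values are covered by passing to the $f_i^2$. On a complexification $Y$ of $M$, the function $\theta$ has a topological boundary $\partial\theta$, which is a section of $\cH^n_M(\psi_F\bC_Y)$, see \ref{subPsi}. In this setting, let $I_x\subset A$ be the annihilator of the germ of $\partial\theta$ at $x\in M$, and define $m_C$ by \eqref{eqm}.

\begin{theorem}\label{thmReal}
With these multiplicities, Theorem \ref{thmMain} holds for $Z_{F,\theta}$.
\end{theorem}

For $r=1$, a sufficient topological condition for real poles was given by Barlet-Mardhy \cite{BMar}. The poles were described topologically by Jeddi and Barlet under isolatedness assumptions on the complex singularity \cite{Je,Ba99,Ba03}. Theorem \ref{thmReal} has a consequence in which no topology appears.

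\begin{corollary}\label{corGal}
Let $f$ be a real analytic function of $n$ variables. Suppose that $f_+^s$ has a pole of order $m\ge1$ with reduced denominator $q$. Then every rational number $<m-n$ with reduced denominator $q$ is a pole of order $\ge m$.
\end{corollary}

When $r$ is large compared to $n$, the range in these theorems can be enlarged. Set $\kappa=1$ in the real case and $\kappa=2$ in the complex case.

\begin{theorem}\label{thmSlope}
In either case, let $C$ have slope $c$ and multiplicity $m=m_C\ge1$.
\begin{enumerate}
\item Some lift of $C$ with $\gamma\le1+\kappa(n-m)\|c\|$ has order $m$. If some $c_i$ equals $1$, then every lift with $\gamma>\kappa(n-m)\|c\|$ has order $m$.
\item If $\gcd(c_j\mid j\in J)=1$, then every lift with $\gamma>(n-1)\sum_{j\in J}c_j+\kappa n^2\|c\|$ has order $m$. Such a $J$ exists with $|J|\le1+\log_2\|c\|$.
\end{enumerate}
\end{theorem}

\begin{subs}{\bf Optimality.}
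The following examples exist in every dimension, for every order and every slope.
\end{subs}

\begin{theorem}\label{thmSharp}
Let $\varepsilon>0$.
\begin{enumerate}
\item Let $1\le m\le n$, and let $c\in\bN^r$ have coprime entries. In both cases there are a polynomial mapping $F$ and a divisor $C$ of slope $c$, with $m_C=m$, all of whose polar lifts have $\gamma>1+(n-m)\|c\|-\varepsilon$.
\item For $n\ge2$ there are two topologically right equivalent germs $(\bC^n,0)\to(\bC,0)$ and a number $<1-n+\varepsilon$ that is a pole for exactly one of them.
\end{enumerate}
\end{theorem}

Taking $c=(K,1,\dots,1)$ with $K\to\infty$, or $c=1$ if $r=1$, we see that the constant $n-m$ in Theorems \ref{thmMain} and \ref{thmReal} is optimal for all $n,m,r$. Theorem \ref{thmSlope} (1) is optimal for every slope in the real case, and optimal up to the factor $2$ in the complex case. By (2), no topological formula can describe the polar locus on a larger orthant. We do not know whether $\gamma>(n-m)\|c\|$ is sufficient for every slope. Theorem \ref{thmSlope} (2) misses this by a factor $O(n^2+n\log\|c\|)$.

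The proofs have two steps. First we show that $I_x$ is the ideal of periodic denominators of the zeta function. This rests on Kashiwara's comparison of distribution and hyperfunction solutions. The complex case follows from the real one on $X\times\overline X$, a device from \cite{Ka87}; see \cite{Sab02,DLY} for the resulting duality and its use when $r=1$. Then we bound the shifts using the Hodge filtration on nearby cycles. This adapts the argument by which Saito \cite{Sai94} bounded the roots of $b$-functions and their multiplicities.

\begin{subs}{\bf Layout.}
Section \ref{secPre} collects the results that we use. Section \ref{secDen} identifies $I_x$. Section \ref{secShift} proves Theorems \ref{thmMain}, \ref{thmReal}, \ref{thmSlope} and Corollary \ref{corGal}. Section \ref{secEx} proves Theorem \ref{thmSharp}.
\end{subs}

\section{Preliminaries}\label{secPre}

\begin{subs}{\bf Zeta functions.}\label{subZeta}
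We write $Z$ for $Z_F$ or $Z_{F,\theta}$. By resolution of singularities \cite{At}, on a relatively compact open set the poles of $Z$ lie on lifts with $\gamma>0$ of finitely many divisors $C$, and have order $\le n$. The order along $H$ is the maximum of the orders on the members of any open cover. Since $Z(s+\bm e_i)$ is an analytic multiple of $Z(s)$, the order does not decrease when $\gamma$ is replaced by $\gamma+c_i$.

In the real case, let $\cM=\cO_Y[1/f][s]F^s$. For $h\in\cO_Y[s]$ and $k\in\bZ^r$ put $\zeta(hF^{s+k})=hZ(s+k)$. This defines a $\sD_Y[s]$-linear map from $\cM|_M$ to meromorphic families of distributions, as one checks for $\Re(s_i)\gg0$. By Sabbah and Gyoja \cite{Sab87,Gy}, locally there is a product $B(s)$ of forms $c\cdot s+\gamma$, with $c\in\bN^r$ and $\gamma>0$, such that
\begin{equation}\label{eqBS}
B(s)F^s\in\sD_Y[s]F^{s+\bm1},\qquad \bm 1=(1,\dots,1).
\end{equation}
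\end{subs}

\begin{subs}{\bf Specialization complex.}\label{subPsi}
Let $j:U=Y\setminus f^{-1}(0)\to Y$ and $i:f^{-1}(0)\to Y$ be the inclusions. The branches of $F^s$ span a local system $\cL$ of free $A$-modules of rank one on $U$, where $p\in A$ acts by $\tilde p(s):=p(\Exp(s))$. The specialization complex \cite{Sab90} is $\psi_F\bC_Y=i_*i^{-1}Rj_*\cL$. The same definition applies on $X$. There is a triangle
\begin{equation}\label{eqTri}
j_!\cL\to Rj_*\cL\to\psi_F\bC_Y\xrightarrow{+1}.
\end{equation}
Our definitions are local, so we may orient $M$. Then $R\Gamma_{M\cap U}\cL=\cL|_{M\cap U}[-n]$, and \eqref{eqTri} gives an exact sequence of sheaves on $M$,
\begin{equation}\label{eqSeq}
\cH^n_M(j_!\cL)\longrightarrow j_*(\cL|_{M\cap U})\xrightarrow{\ \partial\ }\cH^n_M(\psi_F\bC_Y).
\end{equation}
The first map is restriction to $M\cap U$. Using the real logarithms of the $f_i$, we view $\theta F^s$ as a section of the middle term. Its image is, by definition, $\partial\theta$.
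\end{subs}

The link with the sheaf $\Db$ of distributions on $M$ is the following.

\begin{theorem}[Kashiwara {\cite[\S8]{Ka84}}]\label{thmKas}
Let $\mathcal N$ be a regular holonomic $\sD_Y$-module. Then its distribution solutions and its hyperfunction solutions on $M$ coincide. That is,
$$\cHom_{\sD_Y}(\mathcal N,\Db)=\cH^n_M\big(R\cHom_{\sD_Y}(\mathcal N,\cO_Y)\big).$$
\end{theorem}

\begin{subs}{\bf Nearby cycles.}\label{subV}
Let $g\ne0$ be a holomorphic function on a connected manifold of dimension $n$. The $\sD$-module of its graph is $\bigcup_\ell\sF_\ell\subset\cO[1/g][\sigma]g^\sigma$, where
$$\sF_\ell=\bigoplus_{0\le k\le\ell}\cO\cdot\sigma(\sigma-1)\cdots(\sigma-k+1)\,g^{\sigma-k}.$$
Let $z$ be the shift $\sigma\mapsto\sigma+1$. This module carries the Kashiwara-Malgrange filtration $V^\beta$, which is decreasing, exhaustive, and discretely indexed by $\bQ$. We write $\sF_\ell V^\beta=\sF_\ell\cap V^\beta$ and use these properties, see \cite{Sai88,BS}:
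\begin{itemize}
\item $V^\beta$ is coherent over $\sD\langle\sigma,z\rangle$, and $zV^\beta=V^{\beta+1}$ for $\beta>0$;
\item $N=\sigma+\beta$ is nilpotent on $\gr_V^\beta$;
\item if $g=y^a$ for a coordinate $y$, then $V^\beta=\sD[\sigma]\,y^{\lceil a\beta\rceil-1}g^\sigma$ for $\beta>0$.
\end{itemize}
\end{subs}

\begin{theorem}[Saito {\cite[\S5]{Sai88}}]\label{thmSai}
Let $W$ be the monodromy filtration of $N$, centred at $0$. Then $\big(\bigoplus_{0<\beta\le1}\gr^W_k\gr_V^\beta,\sF\big)$ is locally a finite direct sum of filtered $\sD$-modules $\mathcal P_S$ with irreducible supports $S$, such that, with $d=\dim S$:
\begin{enumerate}
\item $\mathcal P_S$ has no non-zero submodule or quotient with smaller support;
\item away from a proper analytic subset of $S$, it is the direct image of a variation $\mathcal V$ of rational Hodge structures on $S$ of weight $n-1+k-d$. There, the part of $\sF_\ell\mathcal P_S$ killed by the ideal of $S$ is the Hodge bundle $\sF^{n-1-d-\ell}\mathcal V$, up to a twist by a line bundle.
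\end{enumerate}
\end{theorem}

\section{Periodic denominators}\label{secDen}

\begin{theorem}\label{thmDen}
In both the real and the complex case, $p\in I_x$ if and only if the restriction of $\tilde p(s)Z(s)$ to some neighbourhood of $x$ is entire in $s$.
\end{theorem}

We start with the real case. For $\alpha\in\bC^r$, $\lambda=\Exp(\alpha)$ and $k\ge1$, put
$$\mathfrak a_k=((s_1-\alpha_1)^k,\dots,(s_r-\alpha_r)^k),\qquad R=\bC[s]/\mathfrak a_k=A/((t_1-\lambda_1)^k,\dots,(t_r-\lambda_r)^k).$$
Let $\cM_R=\cM\otimes_{\bC[s]}R$ and $\cL_R=\cL\otimes_AR$. The sequence \eqref{eqSeq} for $\cL_R$ defines a class $\partial_R\theta$.

\begin{lemma}\label{lemKrull}
We have $p\,(\partial\theta)_x=0$ if and only if $p\,(\partial_R\theta)_x=0$ for all $\alpha$ and $k$.
\end{lemma}

\begin{proof}
The complex $R\Gamma_M\psi_F\bC_Y$ is $\bR$-constructible \cite[\S8.4]{KS}. So its stalk at $x$ is represented by a bounded complex $K^\bullet$ of finitely generated projective $A$-modules. As $R$ has a finite free resolution over $A$, the corresponding stalk for $\cL_R$ is $K^\bullet\otimes_AR$, and $\partial_R\theta$ is the image of $\partial\theta$. This gives one implication.

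Conversely, suppose that all $p\,(\partial_R\theta)_x$ vanish. View $p\,(\partial\theta)_x$ as an element of the finitely generated module $E=K^n/dK^{n-1}$. It lies in $\mathfrak m^kE$ for all maximal ideals $\mathfrak m$ and all $k$. It is therefore zero, by Krull's intersection theorem.
\end{proof}

\begin{lemma}\label{lemSol}
We have $p\,(\partial_R\theta)_x=0$ if and only if there is, near $x$, a $\sD_Y\otimes R$-linear map $v:\cM_R\to\Db\otimes R$ with $v(F^s)=\tilde p\,\theta F^s$ on $M\cap U$.
\end{lemma}

\begin{proof}
The coefficient of $\prod_i(s_i-\alpha_i)^{k-1}$ is a linear form on $R$ that identifies $R$ with its dual. Hence, for every $\sD_Y$-module $\mathcal G$,
$$\cHom_{\sD_Y\otimes R}(\cM_R,\mathcal G\otimes R)=\cHom_{\sD_Y}(\cM_R,\mathcal G).$$
For $\mathcal G=\cO_U$, the map $v\mapsto v(F^s)$ identifies this sheaf with $\cL_R$. The module $\cM_R$ is an iterated extension of copies of $\cO_Y[1/f]F^\alpha$. It is thus a regular meromorphic connection, and its solution complex is $j_!\cL_R$.

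Now take $\mathcal G=\Db$. By Theorem \ref{thmKas}, the $\sD_Y\otimes R$-linear maps $v$ form the sheaf $\cH^n_M(j_!\cL_R)$. The first arrow of \eqref{eqSeq} sends $v$ to $v(F^s)|_{M\cap U}$. The lemma follows by exactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDen}, real case]
Suppose that $\tilde pZ$ is entire near $x$. Since $\tilde p$ is periodic, all values of $\tilde p\zeta$ are entire. Their Taylor expansions at $\alpha$ modulo $\mathfrak a_k$ define a map $v$ as in Lemma \ref{lemSol}. So $p\in I_x$ by Lemma \ref{lemKrull}.

Conversely, let $\Omega$ be a neighbourhood of $x$ on which $p\,\partial\theta=0$ and \eqref{eqBS} holds. Fix $\alpha$, and choose $l\in\bN$ with $\Re(\alpha_i)+l>0$ for all $i$. The module $\mathcal N=\sD_Y[s]F^{s+l\bm1}$ contains $B_lF^s$, where $B_l=\prod_{0\le a<l}B(s+a\bm1)$. On $\mathcal N$ the values of $\tilde p\zeta$ are holomorphic at $\alpha$. For each $k$, their Taylor expansions give a map $v':\mathcal N\to\Db\otimes R$.

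Near any point of $\Omega$, Lemmas \ref{lemKrull} and \ref{lemSol} provide $v$, which we regard as a map on $\cM$. The distribution $(v-v')(F^{s+l\bm1})$ is supported on $f^{-1}(0)$, so it is locally killed by a power of $f$. That is, $v-v'$ kills $F^{s+a\bm1}$ for $a\gg0$. For $a\ge l$ the element $B(s+a\bm1)$ is a unit of $R$. Descending induction with \eqref{eqBS} now gives $v=v'$ on $\mathcal N$. In particular $v'(B_lF^s)=B_l\,v(F^s)$.

By a partition of unity, every test density $\omega$ on $\Omega$ therefore satisfies
$$B_l\,\tilde p\,\langle Z,\omega\rangle\in(B_l)+\mathfrak a_k\cO_{\bC^r,\alpha}.$$
This holds for all $k$, so the left side lies in $(B_l)$ by Krull's theorem. Hence $\tilde p\,\langle Z,\omega\rangle$ is holomorphic at $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDen}, complex case]
Apply the real case to the functions $|f_i|^2$ and to $\theta=1$, on the diagonal $\Delta:X\to X\times\overline X$. The branches of $\overline F{}^s$ span the dual $\cL^\vee$ of $\cL$. So the local system on the complexification is $\cL\boxtimes_A\cL^\vee$, and $|F|^{2s}$ is the identity section of $\cL\otimes_A\cL^\vee$. The Verdier dual of $Rj_*\cL$ is $j_!\cL^\vee[2n]$. By \cite[\S3.1 and Proposition 3.4.4]{KS},
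$$\Delta^!(j_!\cL\boxtimes_Aj_!\cL^\vee)[2n]=R\cHom_A(Rj_*\cL,j_!\cL).$$
By \eqref{eqSeq}, $\tilde pZ$ is thus entire near $x$ if and only if $p\cdot\mathrm{id}_\cL$ extends near $x$ to a morphism $Rj_*\cL\to j_!\cL$.

An endomorphism of $Rj_*\cL$ is determined by its restriction to $U$. So the last condition says that $p\cdot\mathrm{id}_{Rj_*\cL}$ factors through the first arrow of \eqref{eqTri}. Equivalently, $p$ kills the second arrow. Under the adjunction between $i^{-1}$ and $i_*$, the second arrow corresponds to the identity of $\psi_F\bC_X$. The condition is therefore $p\in I_x$.
\end{proof}

\begin{corollary}\label{corMax}
The ideal $I_x$ is non-zero and principal, and $m_C$ is the largest order of $Z$ along a component of $\Exp^{-1}(C)$. In particular $m_C\le n$. In the complex case, $\bigcup_{m_C>0}C=S(F)$.
\end{corollary}

\begin{proof}
Let $\Omega$ be relatively compact and open. By \ref{subZeta}, there is $p_\Omega\in A$ whose order along each $C$ is the largest order of $Z|_\Omega$ along a component of $\Exp^{-1}(C)$. As $\Exp$ is a local biholomorphism, $\tilde pZ|_\Omega$ is entire if and only if $p_\Omega$ divides $p$. By Theorem \ref{thmDen}, $I_x=(p_\Omega)$ for all small neighbourhoods $\Omega$ of $x$. This proves the first assertions.

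In the complex case $I_x$ kills the stalks at $x$, so $S(F)$ lies in the union of the zero loci of the $I_x$. If $\lambda\notin S(F)$, then by constructibility some $p$ with $p(\lambda)\ne0$ kills all cohomology sheaves of $\psi_F\bC_X$ near $x$. The complex is bounded, so a power of $p$ lies in $I_x$. This gives the other inclusion.
\end{proof}

\section{Bounds on the shifts}\label{secShift}

\begin{subs}{\bf Generators for nearby cycles.}
We keep the notation of \ref{subV}, fix a rational $\beta\in(0,1]$, and work with stalks at a point. Put $\Psi=\gr_V^\beta$ and $N=\sigma+\beta$.
\end{subs}

\begin{lemma}\label{lemHodge}
For $m\ge1$ we have $\Psi=\sD\cdot\sF_{n-m}\Psi+\ker N^{m-1}+N\Psi$.
\end{lemma}

\begin{proof}
Let $\mathcal P_S$ and $\mathcal V$ be as in Theorem \ref{thmSai}, and let $(a,b)$ be a Hodge type of $\mathcal V$. Since $\sF_{-1}=0$, we have $a\le n-1-d$. By Hodge symmetry also $b\le n-1-d$. As $a+b=n-1+k-d$, it follows that $a\ge k$. So $\sF^k\mathcal V=\mathcal V$, and $\sF_{n-1-k}$ generates $\mathcal P_S$ away from a proper subset of $S$. By Theorem \ref{thmSai} (1), it generates $\mathcal P_S$ everywhere.

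Applying this for all $k\ge m-1$ gives $\Psi=\sD\cdot\sF_{n-m}\Psi+W_{m-2}$. Finally,
$$W_{m-2}=\sum_{a\ge0}N^a\ker N^{m-1+2a}\subset\ker N^{m-1}+N\Psi.\qedhere$$
\end{proof}

\begin{proposition}\label{propKey}
Let $\cQ$ be a $\sD[\sigma]$-module killed by $N^m$. Let $\phi:\cO[1/g][\sigma]g^\sigma\to\cQ$ be $\sD[\sigma]$-linear, with $\phi(g^{\sigma+l})=0$ for some $l$. If $N^{m-1}\phi\ne0$, then $N^{m-1}\phi$ is non-zero on $\sF_{n-m}V^\beta$.
\end{proposition}

\begin{proof}
Let $T$ be the set of polynomials in $\sigma$ not vanishing at $-\beta$. They act invertibly on $\cQ$. By coherence, $V^{>\beta+a}=z^aV^{>\beta}$ lies in $\sD[\sigma]g^{\sigma+l}$ for $a\gg0$. The quotient $V^{>\beta}/V^{>\beta+a}$ is killed by an element of $T$. Hence $\phi(V^{>\beta})=0$, and $\phi$ induces a map $\bar\phi:\Psi\to\cQ$.

Since $\beta>0$, we have $\sigma(\sigma-1)\cdots(\sigma-k+1)\in T$. Also, $V^{\beta'}/V^\beta$ is killed by an element of $T$ whenever $\beta'<\beta$. So each $g^{\sigma-k}$ has a $T$-multiple in $V^\beta$, and therefore $N^{m-1}\bar\phi\ne0$. This map kills $\ker N^{m-1}+N\Psi$. We conclude by Lemma \ref{lemHodge}.
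\end{proof}

We will apply this to products $g$ of high powers of the $f_i$. An element of $\sF_\ell$ can have denominator $g^\ell$. The next lemma gives a bound that does not deteriorate as the powers grow.

\begin{lemma}\label{lemHol}
If $\beta\,\ord_E(g)>\ell$ for every component $E$ of $g^{-1}(0)$, then $\sF_\ell V^\beta\subset\cO[\sigma]g^\sigma$.
\end{lemma}

\begin{proof}
By the Riemann extension theorem it suffices to work at a general point of $E$, where $g=y^a$. Put $e=\lceil a\beta\rceil-1$, so that $e\ge\ell$. An element of $V^\beta$ has the form
$$\sum_kh_k\,\partial_y^k(y^eg^\sigma)=\sum_kh_k\,y^{e-k}\prod_{0\le i<k}(a\sigma+e-i)\cdot g^\sigma,\qquad h_k\in\cO[\sigma].$$
Negative powers of $y$ come only from terms with $k>e$. Their coefficients are thus divisible by a polynomial in $\sigma$ of degree $e+1>\ell$. Elements of $\sF_\ell$ have degree $\le\ell$ in $\sigma$, so for them these coefficients vanish.
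\end{proof}

From now on $\cO$ and $\sD$ refer to $X$ in the complex case and to $Y$ in the real case. Both have dimension $n$. For $\alpha\in\bQ^r_{<0}$ we write
\begin{equation}\label{eqg}
\alpha=-\beta b,\qquad b\in\bN_{>0}^r,\quad 0<\beta\le1,\qquad g=f_1^{b_1}\cdots f_r^{b_r},
\end{equation}
and put $\ev(h(\sigma)g^\sigma)=h(-\beta)\in\cO[1/f]$. We have $\beta\,\ord_E(g)=-\sum_i\alpha_i\,\ord_E(f_i)$. So, for $\ell\ge0$, Lemma \ref{lemHol} gives
\begin{equation}\label{eqHol}
\ev(\sF_\ell V^\beta)\subset\cO\qquad\text{if }\alpha_i<-\ell\text{ for all }i.
\end{equation}

\begin{corollary}\label{corGen}
If $\alpha\in\bQ^r$ and $\alpha_i<1-n$ for all $i$, then $\cO[1/f]F^\alpha=\sD F^\alpha$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{propKey} with $m=1$ to the surjection onto $\cO[1/f]F^\alpha/\sD F^\alpha$ given by $\sigma=-\beta$. It vanishes on $\sF_{n-1}V^\beta$ by \eqref{eqHol}, so it is zero.
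\end{proof}

\begin{subs}{\bf Leading coefficients.}\label{subLead}
Fix $C$ with $m=m_C\ge1$, and let $h_C\in A$ be its equation. Choose $x_0$ with $I_{x_0}=(p)$ and $\ord_C(p)=m$. We restrict to a neighbourhood of $x_0$ on which $\tilde pZ$ is entire, and put
$$\rho=(\tilde pZ)|_{\Exp^{-1}(C)}.$$
Then $\rho\ne0$, since otherwise $p/h_C\in I_{x_0}$ by Theorem \ref{thmDen}. A lift $H$ has order $m$ as soon as $\rho|_H\ne0$.

In the complex case, for $h,h'\in\cO[1/f]$ define
$$Z(h,h';s)=(hf^l)\,\overline{(h'f^l)}\,Z(s-l\bm1),\qquad l\gg0.$$
Multiplied by $\tilde p$, this is entire. Let $u_\alpha(h,h')$ be the value of the product at $\alpha\in\Exp^{-1}(C)$. The map $hF^\alpha\mapsto u_\alpha(h,h')$ is $\sD_X$-linear, and likewise in the second argument on $\overline X$. For holomorphic $h,h'$ and $k\in\bZ^r$ we have
\begin{equation}\label{equ}
u_\alpha(hF^k,h'F^k)=h\overline{h'}\,\rho(\alpha+k).
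\end{equation}
In the real case we use the same definitions, and the same arguments below, with the second argument and the conjugated factors omitted.
\end{subs}

\begin{lemma}\label{lemPoint}
Let $H$ be a lift of $C$. Every non-empty open subset of $H\cap\bR^r_{<0}$ contains a rational point $\alpha$ such that $u_\alpha(\ev\,w,\ev\,w')\ne0$ for some germs $w,w'\in\sF_{n-m}V^\beta$, with $g$ and $\beta$ as in \eqref{eqg}.
\end{lemma}

\begin{proof}
The lifts are $\bZ^r$-translates of each other, so $\rho|_{H+k}\ne0$ for some $k\in\bZ^r$. A non-zero entire function on $H$ is non-zero on a dense open subset of $H\cap\bR^r$. We can thus choose a rational $\alpha$ in the given set with $\rho(\alpha+k)\ne0$, such that $p/h_C^m$ does not vanish at $\Exp(\alpha)$. Since $c\cdot b>0$, the function $\tilde p(\sigma b)$ has a zero of order exactly $m$ at $\sigma=-\beta$.

Take $x$ in the support of $\rho(\alpha+k)$, and let $\cQ=N^{-m}\Db_x[N]/\Db_x[N]$. Let $\phi$ be the $\bC[\sigma]$-linear map that sends $hg^\sigma$ to the polar part of $Z(h,F^k;\sigma b)$ at $\sigma=-\beta$. It is $\sD[\sigma]$-linear. It kills $g^{\sigma+l}$ for $l\gg0$, because the integrals then converge for $\Re(\sigma)>-\beta-1$.

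Moreover, $N^{m-1}\phi(w)$ is a non-zero constant times $N^{-1}u_\alpha(\ev\,w,F^k)$. By \eqref{equ} this is non-zero for $w=F^kg^\sigma$. Proposition \ref{propKey} gives $w\in\sF_{n-m}V^\beta$ with $u_\alpha(\ev\,w,F^k)\ne0$. In the complex case, now fix the first argument $\ev\,w$ and repeat on $\overline X$ to obtain $w'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmMain} and \ref{thmReal}]
The upper bound is Corollary \ref{corMax}. Let $m\ge1$ and $\gamma>(n-m)|c|$. Then $H$ has real points with all coordinates $<m-n\le0$. Choose $\alpha$ among them by Lemma \ref{lemPoint}. By \eqref{eqHol}, $\ev\,w$ and $\ev\,w'$ are holomorphic. So $\rho(\alpha)\ne0$ by \eqref{equ}, and $H$ has order $m$. For the last assertion, note that a lift meeting the orthant has $\gamma>(n-1)|c|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corGal}]
Here $\theta$ is the characteristic function of $\{f>0\}$. The sequence \eqref{eqSeq} and the section $\theta f^s$ are defined over $\bQ[t^{\pm}]$, and hence so are the ideals $I_x$. All primitive $q$-th roots of unity therefore have the same multiplicity $m'$. By Corollary \ref{corMax}, $m'\ge m$. Now apply Theorem \ref{thmReal}.
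\end{proof}

\begin{subs}{\bf Bounds independent of $r$.}
The next result is used only for Theorem \ref{thmSlope} (1). Davis and Yang construct a multivariable $V$-filtration on the $\sD$-module of the graph of $F$. They show that the substitution $s=\sigma b$ maps its step $V^{\beta b}$ onto $V^\beta$, surjectively on each piece of the Hodge filtration \cite[Theorem 1.11, Remark 1.12, Theorem 1.14 (3)]{DY}. With our indexing, the $\ell$-th Hodge piece for the graph of $F$ lies in $\sum_{|a|\le\ell}\cO[s]F^{s-a}$, where $a\in\bN^r$. Hence, for all $\alpha\in\bQ_{<0}^r$,
\begin{equation}\label{eqDY}
\ev(\sF_\ell V^\beta)\subset\sum_{|a|\le\ell}\cO\,F^{-a}.
\end{equation}
\end{subs}

\begin{proof}[Proof of Theorem \ref{thmSlope}]
(1) Apply Lemma \ref{lemPoint} to the lift with constant term $\gamma_0\in(0,1]$. By \eqref{eqDY}, $u_\alpha(F^{-a},F^{-a'})\ne0$ for some $a,a'\in\bN^r$ with $|a|,|a'|\le n-m$. In the real case set $a'=0$. By \eqref{equ}, $\rho(\alpha-a-a')\ne0$. So the lift with constant term
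$$\gamma_0+c\cdot(a+a')\le\gamma_0+\kappa(n-m)\|c\|$$
has order $m$. If some $c_i=1$, then by \ref{subZeta} so do all later lifts. These include every lift with $\gamma>\kappa(n-m)\|c\|$.

(2) We use partial fractions to discard all but $|J|+\kappa n$ of the functions. Let
$$\Pi=\{s\in\Exp^{-1}(C)\mid s_i\in\bZ\text{ for all }i\notin J\}.$$
Its components are affine spaces. They form a single $\bZ^r$-orbit, because the $c_j$ with $j\in J$ are coprime.

Every lift meets $\Pi$. So some iterated derivative $\Theta$, in constant directions tangent to the lifts, has $\rho':=(\Theta\rho)|_\Pi\ne0$. Choose $\Theta$ of minimal order. Each $\tilde pZ(h,h';s)$ is a translate of $\tilde pZ$ multiplied by a function independent of $s$, so its tangential derivatives of lower order vanish on $\Pi$. By the Leibniz rule, applying $\Theta$ and evaluating at $\alpha\in\Pi$ commutes with multiplication by $\bC[s]$. We obtain pairings $u'_\alpha$ that have the same $\sD$-linearity as $u_\alpha$ and satisfy \eqref{equ} with $\rho'$ in place of $\rho$.

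Write $f_I=\prod_{i\in I}f_i$. For $|I|>n$, the local cohomology $H^{|I|}_{(f_i\mid i\in I)}(\cO_x)$ vanishes by Grothendieck's theorem. This says that $\cO_x[1/f_I]=\sum_{i\in I}\cO_x[1/f_{I\setminus\{i\}}]$. Hence
$$\cO_x[1/f]=\sum_{|I|\le n}\cO_x[1/f_I].$$
Choose $\alpha^0\in\Pi\cap\bC^J$ with $u'_{\alpha^0}\ne0$. Then $u'_{\alpha^0}(f_I^{-l},f_{I'}^{-l})\ne0$ for some $l\in\bN$ and some $I,I'$ with at most $n$ elements. In the real case set $I'=\emptyset$. Let $K=J\cup I\cup I'$. By \eqref{equ}, $\rho'$ is non-zero on a component of $\Pi$ contained in $\bC^K$.

Now let $H$ be a lift as in the statement, and consider the component
$$\Pi_1=H\cap\{s_i=-n\text{ for }i\in K\setminus J,\ \ s_i=0\text{ for }i\notin K\}.$$
We have just shown that $\rho'\ne0$ on $\Pi_1+k$ for some $k\in\bZ^K$. Since $|K\setminus J|\le\kappa n$, the bound on $\gamma$ shows that $\Pi_1$ has real points with $s_j<1-n$ for all $j\in J$. Choose a rational point $\alpha$ among them with $u'_\alpha(F^k,F^k)=\rho'(\alpha+k)\ne0$.

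Corollary \ref{corGen}, applied to the tuple $(f_i\mid i\in K)$, gives $F^{\alpha+k}\in\sD F^\alpha$ at every point. By linearity in each argument, $\rho'(\alpha)=u'_\alpha(1,1)\ne0$. Hence $\rho|_H\ne0$, and $H$ has order $m$.

To find a small $J$, start from one non-zero entry of $c$ and add entries that lower the greatest common divisor. Each of them at least halves it.
\end{proof}

\section{Examples}\label{secEx}

\begin{example}
Let $f=x^2$ on $\bR$. Then $\cH^1_\bR(\psi_f\bC)$ is $A/(t^2-1)$, placed at the origin. The boundaries $\partial_\pm$ of the two half-lines are generators. They satisfy $\partial_++t\,\partial_-=0$, by continuation through the upper half-plane. For $\theta=1$ we get $\partial\theta=(1-t)\partial_-$ and $I_0=(t+1)$. Theorem \ref{thmReal} recovers the poles of $|x|^{2s}$: they are simple, at $-\frac12,-\frac32,\dots$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmSharp} (1)]
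Assume $c_1=\|c\|$. Take distinct odd primes $a_0,\dots,a_{n-m}>c_1$ and coordinates $y_1,\dots,y_m,x_1,\dots,x_{n-m}$. Put $y=y_1\cdots y_m$ and
$$f_1=y^{a_0c_1}+\sum_{i=1}^{n-m}x_i^{a_i},\qquad f_j=y^{a_0c_j}\quad(j\ge2).$$
In the real case let $\theta$ be the characteristic function of the set where all $f_j>0$. Let
$$\gamma^*=\Big(1-\frac1{a_0}\Big)+c_1\sum_{i=1}^{n-m}\Big(1-\frac1{a_i}\Big),\qquad C=\Exp\{c\cdot s+\gamma^*=0\}.$$

Fix general small $s_2,\dots,s_r>0$, and let $\mu=\sum_{j\ge2}c_js_j$. The order along a lift of $C$ is the polar order in $s_1$ at $-u$, where $u=(\gamma+\mu)/c_1\notin\bZ$. Consider the oscillatory integral in which the power of $f_1$ is replaced by $e^{i\Re(\tau f_1)}$, and the condition $f_1>0$ is dropped. By the Mellin transform \cite{Ig}, the order is the largest $k$ such that $|\tau|^{-\kappa u}(\log|\tau|)^{k-1}$ occurs in its expansion at infinity. In the real case this computes the larger of the orders for $f_1$ and for $-f_1$.

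Products of test functions in $(y_1,\dots,y_m),x_1,\dots,x_{n-m}$ span a dense subspace. For them, the integral is a product of integrals with monomial phases. Call $u$ the exponent of a term $\tau^{-u}$, or $\tau^{-u}\bar\tau^{-u'}$ in the complex case. The factor in $x_i$ has exponents $k_i/a_i$ with $k_i\ge1$, and no logarithms. The factor in $y$ has exponents $(\mu+k_0/a_0)/c_1$ with $k_0\ge1$, and logarithms of degree $<m$. So all lifts have order $\le m$, and a polar lift has
$$\gamma=\frac{k_0}{a_0}+c_1\sum_{i\ge1}\frac{k_i}{a_i}.$$
The congruence $\gamma\equiv\gamma^*\bmod\bZ$ forces $k_i\equiv-1\bmod a_i$ for all $i\ge0$. Hence $\gamma\ge\gamma^*$.

Let $h=y^{a_0-2}\prod_ix_i^{a_i-2}$. Take a product test function that equals, near the origin, $h$ in the real case and $|h|^2$ in the complex case. Each factor then starts with $k_i=a_i-1$, at an exponent $\nu\in(0,1)$, and the factor in $y$ carries $(\log|\tau|)^{m-1}$. In the complex case the leading coefficient is a non-zero multiple of $\Gamma(\nu)/\Gamma(1-\nu)$. In the real case it is a non-zero multiple of $\Gamma(\nu)$ if the variable is restricted to be positive, and of $\Gamma(\nu)\sin(\pi\nu/2)$ otherwise. Here we use that $c_1$ is odd if both signs of $y$ occur.

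So the lift with $\gamma=\gamma^*$ has order $m$, after replacing $f_1$ by $-f_1$ if necessary. By Corollary \ref{corMax}, $m_C=m$. For large primes, $\gamma^*>1+(n-m)\|c\|-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp} (2)]
We use the classical deformation of a Brieskorn polynomial by its Hessian. Let $a_1,\dots,a_n$ be large distinct primes, and put
$$g_v=\sum_ix_i^{a_i}+vh,\qquad h=\prod_ix_i^{a_i-2},\qquad w=\sum_i\frac1{a_i},\qquad \eta=n-1-2w>0.$$
For the weights $1/a_i$, the monomial $h$ has degree $1+\eta>1$. So $g_0$ and $g_1$ are topologically right equivalent \cite{DG}. Apply the previous proof with $r=m=1$. It shows that $1-n+w$ is not a pole of $Z_{g_0}$, and that $Z_{g_0}$ has a non-zero residue at $-n+w$ on a test function equal to $|h|^2$ near $0$. This residue does not depend on the cut-off, as $g_0$ is a submersion away from $0$.

Write $x_i=\varrho^{1/a_i}\xi_i$, with $\xi$ on the unit sphere $S$. Lebesgue measure becomes $\varrho^{2w-1}d\varrho\,d\xi$ for a smooth measure $d\xi$. Let $\chi(\varrho)$ be a cut-off with small support, equal to $1$ near $0$. Then
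$$\langle Z_{g_1}(s),\chi\rangle=\int_0^\infty\varrho^{2s+2w-1}\,\Phi(\varrho^\eta,s)\,\chi(\varrho)\,d\varrho,\qquad\Phi(v,s)=\int_S|g_v|^{2s}d\xi.$$
For small $v\in\bC$, the function $g_v|_S$ is a submersion along its zero locus. So $\Phi$ is smooth in $v$ and holomorphic in $s\notin\bZ_{<0}$. It depends only on $|v|$, by the weighted circle action. Computing $\partial_v\partial_{\bar v}\Phi$ at $v=0$ gives
$$\Phi(v,s)=\Phi(0,s)+|v|^2s^2\int_S|h|^2|g_0|^{2s-2}d\xi+O(|v|^4).$$
The residue of $\langle Z_{g_1},\chi\rangle$ at $s_0=-w-\eta=1-n+w$ is therefore $\frac12s_0^2\int_S|h|^2|g_0|^{2s_0-2}d\xi$, the integral being defined by analytic continuation. This is $s_0^2$ times the residue of $\langle Z_{g_0},|h|^2\chi\rangle$ at $s_0-1=-n+w$, which is non-zero. So $1-n+w$ is a pole for $g_1$ but not for $g_0$. For large primes, $w<\varepsilon$.
\end{proof}

\end{document}
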